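\documentclass[11pt,fleqn,a4paper]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[mathscr]{eucal}
\usepackage[margin=25mm]{geometry}
\usepackage{hyperref}
\allowdisplaybreaks

\newcommand{\p}{\partial}
\newcommand{\dd}{\mathrm d}
\newcommand{\dv}{\mathrm d_{\rm v}}
\newcommand{\tdv}{\tilde{\mathrm d}_{\rm v}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
{\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
}

\begin{document}

\par\noindent{\LARGE\bf
B\"acklund transformations and differential substitutions
of dispersionless Nizhnik equation and its hierarchy\par}

\vspace{8mm}\par\noindent\hspace*{10mm}\parbox{140mm}{\small
All contact symmetries of the dispersionless Nizhnik equation are known to be point symmetries.
We extend this result to transformations of any order, which may be noninvertible, nonlocal and multivalued.
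If the jets of two generic solutions satisfy four independent relations,
then these solutions are related by a point symmetry, and the number four is sharp.
Hence the equation has no nontrivial auto-B\"acklund transformations.
Likewise, more than $3(s-1)$ relations between $s$ generic solutions force two of them to be related by a point symmetry.
Without genericity assumptions, we prove that every nonconstant differential substitution
mapping the equation into itself is a point symmetry.
We also describe all B\"acklund transformations and differential substitutions between the equation,
its nonlinear Lax representation, the dispersionless Nizhnik system and all higher flows of this system.
}\par\vspace{4mm}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\section{Introduction}

Transformations that map solutions of differential equations to solutions form classes of growing generality.
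Point transformations involve only the independent and dependent variables,
and contact transformations also involve first derivatives.
Differential substitutions may involve derivatives of any order and need not be invertible.
B\"acklund transformations involve nonlocal variables as well and are multivalued \cite{KV2011,KV1989}.
Symmetries from the first two classes are found by solving finite systems of determining equations.
For the last two classes there is no such system,
because neither the order nor the number of nonlocal variables is bounded in advance.

We describe the last two classes for the (real symmetric potential) dispersionless Nizhnik equation
\begin{gather}\label{eq:E}
\mathcal E\colon\quad u_{txy}=(u_{xx}u_{xy})_x+(u_{xy}u_{yy})_y.
\end{gather}
It is the dispersionless limit of a model introduced by Nizhnik~\cite{Nizhnik},
appeared in~\cite{KMA} and is also called the dispersionless Veselov--Novikov equation.
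Morozov and Chang~\cite{MC} studied its symmetries.
Boyko, Popovych and Vinnichenko~\cite{BPV} computed its point-symmetry pseudogroup~$G$
by the megaideal-based algebraic method
and proved that each of its contact symmetries is the prolongation of an element of~$G$.
They also found the point-symmetry pseudogroups of its nonlinear Lax representation
and of the dispersionless Nizhnik system.
Recently they carried these results over to other symmetric Nizhnik models~\cite{VBP}.
As far as we know, these are the strongest completeness results on finite transformations of~$\mathcal E$.
They concern invertible local transformations of order at most one.

One might expect more general transformations to exist.
The dispersive Nizhnik equation admits the Moutard transformation~\cite{AN},
and the dispersionless equations associated with Veronese webs
are related by nontrivial B\"acklund transformations \cite{KP,Zakharevich}.
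Manakov and Santini~\cite[Section~4]{MS} asked whether multidimensional dispersionless equations
have B\"acklund--Darboux transformations like those of soliton equations,
and explained why the usual construction meets difficulties.

We prove that for~$\mathcal E$ the pseudogroup~$G$ accounts for all these transformations.
Any two solutions related by an auto-B\"acklund transformation of~$\mathcal E$
are related by an element of~$G$ (Theorem~\ref{thm:BT}).
The order, the change of independent variables and the number of pseudopotentials are arbitrary,
and the infinitely many nonlocal variables of the Lax representation are allowed too.
The same theorem treats relations between any number of solutions.
Further, every nonconstant differential substitution of~$\mathcal E$ into itself belongs to~$G$ (Theorem~\ref{thm:Subst}).
The descriptions of the four pseudogroups in~\cite{BPV} are the lowest-order cases of the latter theorem,
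and they are not used in its proof.
Both theorems also cover all higher flows of the dispersionless Nizhnik system.

The proofs have two steps.
First, we show that related solutions have the same characteristic curves.
The ideas behind this step are classical.
One linearizes relations using differentials, as Johnson~\cite{Johnson} and Ax~\cite{Ax} did,
and exploits the independence of the characteristic variety of a module over differential operators
from its presentation~\cite{Bjork}.
We give an elementary proof of the smooth version that we need.
Second, we show that the characteristic curves determine a solution up to a point symmetry.
Viewing the characteristic variety as a geometric structure on solutions of a dispersionless equation
follows Ferapontov and Kruglikov~\cite{FK} and Calderbank and Kruglikov~\cite{CK}.
The statement on several solutions is modeled on independence theorems
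for ordinary differential equations \cite{Ax,NP}.

Section~\ref{sec:Models} introduces the models and the notions of generic solution and B\"acklund transformation.
The two steps are carried out in Sections~\ref{sec:Invariance} and~\ref{sec:Common}.
B\"acklund transformations are classified in Section~\ref{sec:BT}
and differential substitutions in Section~\ref{sec:Subst}.
Section~\ref{sec:Discussion} deals with the sharpness and the scope of the results.

\section{Nizhnik models and their generic solutions}\label{sec:Models}

All objects are real and smooth.
We write the nonlinear Lax representation of~$\mathcal E$ \cite{BPV,Pavlov} as
\begin{gather}\label{eq:L}
\mathcal L\colon\quad u_{xy}+v_xv_y=0,\quad
v_t=\tfrac13(v_x^3+v_y^3)+u_{xx}v_x+u_{yy}v_y,\qquad (v_x,v_y)\ne(0,0).
\end{gather}
For integers $n,m\geqslant1$, let $\mathcal N_{nm}$ be the system
\begin{gather}\label{eq:N}
\begin{split}
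&p_t=(a^0p)_x+(b^0p)_y,\\
&\frac{a^{i-1}_y}{2i-1}=a^ip_x+\frac{pa^i_x}{2i+1},\quad i=1,\dots,n,\qquad
\frac{b^{j-1}_x}{2j-1}=b^jp_y+\frac{pb^j_y}{2j+1},\quad j=1,\dots,m,
\end{split}
\end{gather}
for $p$, $a^0,\dots,a^{n-1}$, $b^0,\dots,b^{m-1}$.
Superscripts of $a$ and~$b$ are indices, and $a^n=b^m:=1$.
This system is the compatibility condition of the Hamilton--Jacobi equations
\[
v_xv_y=-p,\quad v_t=\sum_{i=0}^n\frac{a^iv_x^{2i+1}}{2i+1}+\sum_{j=0}^m\frac{b^jv_y^{2j+1}}{2j+1}.
\]
Thus, $\mathcal N_{11}$ is the dispersionless Nizhnik system,
and the other systems are its higher flows, cf.~\cite{CC,KMA}.
We call $\mathcal E$, $\mathcal L$ and $\mathcal N_{nm}$ the \emph{Nizhnik models}.
There are natural projections
\begin{gather}\label{eq:Proj}
\mathcal L\to\mathcal E\to\mathcal N_{11},\qquad
(u,v)\mapsto u\mapsto(p,a^0,b^0)=(u_{xy},u_{xx},u_{yy}).
\end{gather}
For $\mathcal E$ and~$\mathcal L$, we set $n=m=1$ and define $p$, $a^0$ and~$b^0$ by~\eqref{eq:Proj}.
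The permutation~$\mathscr J$: $x\leftrightarrow y$, $a\leftrightarrow b$
preserves $\mathcal E$ and~$\mathcal L$ and maps $\mathcal N_{nm}$ to~$\mathcal N_{mn}$.

We use the standard language of \cite{KV2011,KV1989}.
A \emph{diffiety} is a manifold~$\mathcal B$ with finitely or countably many local coordinates
and with an involutive distribution~$\mathcal C$ of rank three.
Each function or form on~$\mathcal B$ locally involves only finitely many coordinates.
Functions $t$, $x$, $y$ on~$\mathcal B$ are \emph{independent variables}
if their differentials are independent on~$\mathcal C$.
The dual basis $(D_t,D_x,D_y)$ of~$\mathcal C$ consists of commuting vector fields, the total derivatives.
\emph{Subscripts $t$, $x$, $y$ always denote total derivatives},
and $f_\kappa:=D^\kappa f$ for a multi-index $\kappa\in\mathbb N_0^{\,3}$.

Consider a system~$\mathcal S$ of equations $F^\alpha=0$, $\alpha=1,\dots,N$, for $w=(w^1,\dots,w^N)$
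that involves derivatives of~$w^\beta$ up to order~$r_\beta\geqslant1$.
Its symbol matrix and its characteristic polynomial are
\[
S_{\alpha\beta}=\sum_{|\kappa|=r_\beta}\frac{\p F^\alpha}{\p w^\beta_\kappa}\zeta^\kappa,\qquad
\Delta=\det S,\qquad \zeta=(\tau,\xi,\eta).
\]
We call $\mathcal S$ \emph{determined} if $\Delta$ is a nonzero polynomial at each point of~$\mathcal S$.
Its degree is then $d=r_1+\dots+r_N$.
For $k\geqslant0$, let $\mathcal S_k$ be defined by the equations $D^\kappa F^\alpha=0$, $|\kappa|\leqslant k$,
in the space with the coordinates $t$, $x$, $y$ and $w^\beta_\kappa$, $|\kappa|\leqslant k+r_\beta$.
The derivatives of $D^\kappa F^\alpha$ with respect to its highest jet variables
are the coefficients of $\zeta^\kappa S_\alpha$, where $S_\alpha$ is the $\alpha$th row of~$S$.
Since $\Delta\ne0$, the rows $\zeta^\kappa S_\alpha$ are linearly independent over~$\mathbb R$.
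Hence each $\mathcal S_k$ is a manifold, each projection $\mathcal S_{k+1}\to\mathcal S_k$ is an affine bundle, and
\begin{gather}\label{eq:dim}
\dim\mathcal S_k=3+\sum_{\beta=1}^N\binom{k+r_\beta+3}3-N\binom{k+3}3=\frac d2k^2+O(k).
\end{gather}
The inverse limit $\mathcal S_\infty$ of these manifolds is a diffiety.

\begin{definition}
A \emph{solution of~$\mathcal S$ on~$\mathcal B$} is a tuple $\Phi=(t,x,y,w)$ of functions on~$\mathcal B$
such that $t$, $x$, $y$ are independent variables and the equations of~$\mathcal S$ hold identically.
It is \emph{generic} if all the induced maps $j^k\Phi\colon\mathcal B\to\mathcal S_k$ are submersions.
\end{definition}

On each three-dimensional integral manifold of~$\mathcal C$, the tuple~$\Phi$ restricts to an ordinary local solution.
So $\Phi$ is a family of solutions, and genericity means that the family satisfies no additional differential constraints.
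The coordinates of~$\mathcal S_\infty$ form a generic solution on~$\mathcal S_\infty$ and on any covering of~$\mathcal S_\infty$.

\begin{definition}\label{def:Linked}
Let $\Phi_1,\dots,\Phi_s$ be generic solutions of determined systems on the same diffiety,
each with its own independent variables.
Let $\rho_k$ be the corank of the map $(j^k\Phi_1,\dots,j^k\Phi_s)$, that is, the dimension of its target minus its rank.
The solutions are \emph{linked} if each point has a neighborhood where $\rho_k>3(s-1)$ for some~$k$.
A \emph{B\"acklund transformation} is a linked pair of generic solutions.
\end{definition}

Where $\rho_k$ is locally constant, it is the number of independent relations between the jets
that do not follow from the equations.
Matching the independent variables already takes $3(s-1)$ relations,
and the definition asks for just one more.
If $\Lambda_k^\nu$ denotes the span of the differentials of the components of $j^k\Phi_\nu$, then
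\begin{gather}\label{eq:rho}
\rho_k=\sum_\nu\dim\Lambda_k^\nu-\dim\sum_\nu\Lambda_k^\nu.
\end{gather}
In particular, $\rho_k=\dim(\Lambda_k\cap\tilde\Lambda_k)$ for a pair $(\Phi,\tilde\Phi)$.

\begin{remark}\label{rem:Coverings}
Definition~\ref{def:Linked} includes the usual B\"acklund transformations,
which are given by pairs of coverings $\mathcal S_\infty\leftarrow\mathcal B\to\tilde{\mathcal S}_\infty$.
Suppose that $j^k\tilde\Phi$ locally depends on a jet of~$\Phi$ and on $c_k$ nonlocal variables.
Then $\rho_l\geqslant\dim\tilde{\mathcal S}_k-c_k$ for large~$l$.
By~\eqref{eq:dim}, the pair is linked whenever $c_k=o(k^2)$.
For coverings of finite rank, $c_k$ is bounded.
If the transformation also involves finitely many solutions~$v$ of~\eqref{eq:L} with, say, $v_x\ne0$,
then the additional nonlocal variables are $v$, $v_x$, $v_{xx}$,~\dots, and $c_k=O(k)$.
\end{remark}

\begin{lemma}\label{lem:Delta}
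Up to a nonzero constant factor, the characteristic polynomial of each Nizhnik model is
\begin{gather}\label{eq:Delta}
\Delta=\xi^m\eta^n\bigg(\tau-\sum_{i=0}^na^ip^i\frac{\xi^{i+1}}{\eta^i}-\sum_{j=0}^mb^jp^j\frac{\eta^{j+1}}{\xi^j}\bigg).
\end{gather}
If $p=0$, it is a product of linear factors.
If $p\ne0$, it is irreducible, and $\xi=\eta=0$ is the only singular point of the projective curve $\Delta=0$.
\end{lemma}

\begin{proof}
For $\mathcal E$ we have $\Delta=\xi\eta(\tau-u_{xx}\xi-u_{yy}\eta)-u_{xy}(\xi^3+\eta^3)$.
Since $v_xv_y=-u_{xy}$, this is also the determinant of the symbol matrix of~$\mathcal L$,
\begin{gather}\label{eq:SL}
S=\begin{pmatrix}\xi\eta&v_y\xi+v_x\eta\\
-v_x\xi^2-v_y\eta^2&\ \tau-(v_x^2+u_{xx})\xi-(v_y^2+u_{yy})\eta\end{pmatrix}.
\end{gather}
For $\mathcal N_{nm}$, consider the block of~$S$ given by the second line of~\eqref{eq:N} and the unknowns $a$ and~$b$.
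It is triangular, and its determinant is a nonzero constant multiple of $\xi^m\eta^n$.
Equating the corresponding rows of~$S$ on a vector $(\hat p,\hat a,\hat b)$ to zero gives
\[
\frac{\hat a^{i-1}}{2i-1}=\frac\xi\eta\bigg(a^i\hat p+\frac{p\hat a^i}{2i+1}\bigg),\quad \hat a^n=0,
\qquad\mbox{and so}\qquad
\hat a^0=\hat p\sum_{i=1}^na^ip^{i-1}\frac{\xi^i}{\eta^i},
\]
and similarly for~$\hat b^0$.
Substitution into the first row, $(\tau-a^0\xi-b^0\eta)\hat p-p\xi\hat a^0-p\eta\hat b^0$,
shows that the Schur complement of the block is the bracket in~\eqref{eq:Delta}.

For $p=0$ we get $\Delta=\xi^m\eta^n(\tau-a^0\xi-b^0\eta)$.
In general, $\Delta=\xi^m\eta^n\tau-H(\xi,\eta)$,
where $H(\xi,0)=p^n\xi^d$, $H(0,\eta)=p^m\eta^d$ and $d=n+m+1$.
Let $p\ne0$. Then $\Delta$ has degree one in~$\tau$ with coprime coefficients, so it is irreducible.
The equations $\Delta=\p\Delta/\p\tau=0$ imply $\xi=\eta=0$, and this point has multiplicity $n+m\geqslant2$.
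\end{proof}

\section{Invariance of characteristic curves}\label{sec:Invariance}

A one-form~$\theta$ on~$\mathcal B$ is \emph{contact} if it vanishes on~$\mathcal C$.
Sections~$D$ of~$\mathcal C$ act on contact forms by Lie derivatives, and $(fD)\theta=f(D\theta)$ for any function~$f$.
Therefore, linear differential operators in total derivatives act on contact forms,
and this action does not depend on the choice of independent variables.

At a point $q\in\mathcal B$, we identify $\tau$, $\xi$, $\eta$ with the vectors $D_t$, $D_x$, $D_y$.
Then $R:=\mathbb R[\tau,\xi,\eta]$ is the symmetric algebra of~$\mathcal C_q$.
The symbol $\sigma_l(Q)\in R$ of an operator~$Q$ of order at most~$l$
does not depend on the choice of independent variables either.
In particular, the characteristic polynomials of all solutions on~$\mathcal B$ belong to the same ring~$R$.

Let $\Phi$ be a solution of a determined system.
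The operator $\dv f:=\dd f-f_t\dd t-f_x\dd x-f_y\dd y$ takes values in contact forms
and commutes with $D_t$, $D_x$ and~$D_y$.
For $k\in\mathbb Z$, let $\Omega_k$ be the span of the forms $\dv w^\beta_\kappa$ with $|\kappa|\leqslant k+r_\beta$.
Thus, $\Lambda_k=\langle\dd t,\dd x,\dd y\rangle\oplus\Omega_k$ for $k\geqslant0$.
We grade the module $R^N$ of rows by giving its basis element~$e_\beta$ the degree~$-r_\beta$.
The rows of~$S$ then have degree zero.
At each point we obtain the graded module $M=\bigoplus_kM_k:=R^N/R^NS$,
which has no relations in negative degrees.

\begin{lemma}\label{lem:Module}
Let $\Phi$ be generic.

(i) Each $\Omega_k$ is a vector bundle of rank $dk^2/2+O(k)$.
At each point, the correspondence $\dv w^\beta_\kappa\mapsto\zeta^\kappa e_\beta$, $|\kappa|=k+r_\beta$,
induces an isomorphism $\Omega_k/\Omega_{k-1}\simeq M_k$.
We write $[\theta]_k$ for the image of $\theta\in\Omega_k$ in~$M_k$.

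(ii) If $\theta$ is a section of~$\Omega_k$ and $Q$ has order at most~$l$,
then $Q\theta$ is a section of $\Omega_{k+l}$ and $[Q\theta]_{k+l}=\sigma_l(Q)[\theta]_k$.

(iii) Let $\Delta$ be irreducible at a point.
If $f\varepsilon=0$ there for some $f\in R$ and a nonzero $\varepsilon\in M$, then $\Delta$ divides~$f$.
\end{lemma}

\begin{proof}
(i) Genericity means that at each point all linear relations between the forms $\dv w^\beta_\kappa$
are combinations of the relations $\dv D^\kappa F^\alpha=0$.
The leading parts $\zeta^\kappa S_\alpha$ of the latter are linearly independent.
Hence the leading parts of all relations are exactly the homogeneous elements of~$R^NS$, which gives the isomorphism.
The dimension of~$M_k$ does not depend on the point, and the rank estimate follows from~\eqref{eq:dim}.

(ii) This follows from the Leibniz rule and the identity $D^\kappa\dv f=\dv f_\kappa$.

(iii) Let $g\in R^N$ represent~$\varepsilon$, so that $fg=hS$ for some $h\in R^N$.
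Multiplying by the adjugate matrix~$S^\vee$, we get $fgS^\vee=\Delta h$.
Suppose that the prime element~$\Delta$ does not divide~$f$.
Then $gS^\vee=\Delta h'$ for some $h'\in R^N$, and thus $g=h'S$. This contradicts $\varepsilon\ne0$.
\end{proof}

We will repeatedly use the following consequence of~(i).
Let $\theta$ be a section of some~$\Omega_l$ over an open set, and let $\theta\not\equiv0$.
If $k$ is the least integer such that $\theta$ is a section of~$\Omega_k$,
then $[\theta]_k\ne0$ on a nonempty open subset.

\begin{theorem}\label{thm:Invariance}
Let $\Phi_1,\dots,\Phi_s$ be linked generic solutions of determined systems
whose characteristic polynomials $\Delta_1,\dots,\Delta_s$ are irreducible on a dense open subset of~$\mathcal B$.
Then each nonempty open set contains a nonempty open subset on which two of these polynomials are proportional.
\end{theorem}

\begin{proof}
Suppose that this fails for an open set~$U$.
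Proportionality of two polynomials is a closed condition, so it holds only on a nowhere dense subset of~$U$.
We shrink~$U$ so that the $\Delta_\nu$ are irreducible and pairwise nonproportional at all its points,
and $\rho_k>3(s-1)$ on~$U$ for a fixed~$k$.

Each $\Omega_k^\nu$ consists of contact forms, which implies $\dim\sum_\nu\Lambda_k^\nu\geqslant3+\dim\sum_\nu\Omega_k^\nu$.
By~\eqref{eq:rho}, the kernel of the summation map $\bigoplus_\nu\Omega_k^\nu\to T^*\mathcal B$
has dimension at least $\rho_k-3(s-1)>0$.
We shrink~$U$ so that this map has constant rank, and take a nowhere vanishing section of its kernel,
\[
\theta_1+\dots+\theta_s=0,\qquad \theta_\nu\in\Omega_k^\nu.
\]
After shrinking~$U$ again, for each~$\nu$ either $\theta_\nu\equiv0$,
or $\theta_\nu$ is a section of $\Omega^\nu_{k_\nu}$ with nowhere vanishing $[\theta_\nu]_{k_\nu}$.
We discard the solutions with $\theta_\nu\equiv0$ and keep the notation~$s$ for the number of the remaining ones.
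Put $d_\nu:=\deg\Delta_\nu$ and $\delta:=d_1+\dots+d_s$.

Fix $q\in U$.
Let $\mathcal P_l$ be the space of constant-coefficient polynomials of degree at most~$l$
in the total derivatives associated with~$\Phi_1$. Consider the linear map
\[
E_l\colon\ \mathcal P_l\to\bigoplus_{\nu=2}^s\Omega^\nu_{k+l}\big|_q,\qquad
Q\mapsto(Q\theta_2,\dots,Q\theta_s)\big|_q.
\]
Lemma~\ref{lem:Module}(i) gives $\mathop{\rm rank}E_l\leqslant(\delta-d_1)l^2/2+O(l)$.

If $Q\in\ker E_l$, then $Q\theta_1=-Q\theta_2-\dots-Q\theta_s$ also vanishes at~$q$.
By items (ii) and~(iii) of Lemma~\ref{lem:Module},
the highest homogeneous part of~$Q$ is divisible by each of $\Delta_1,\dots,\Delta_s$ at~$q$, and hence by their product.
The highest homogeneous parts of elements of $\ker E_l$ span a space of dimension $\dim\ker E_l$.
Therefore, for $l\geqslant\delta$ we have $\dim\ker E_l\leqslant\binom{l-\delta+3}3$ and
\[
\mathop{\rm rank}E_l\geqslant\binom{l+3}3-\binom{l-\delta+3}3=\frac\delta2l^2+O(l).
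\]
Since $d_1>0$, the two estimates contradict each other for large~$l$.
\end{proof}

If one solution is expressed locally through the other, only the latter has to be generic.

\begin{lemma}\label{lem:Divisibility}
Let $\Phi$ be generic, with $\Delta$ irreducible on a dense open set.
Let $\tilde\Phi$ be any solution of a determined system
such that each form $\tdv\tilde w^\beta$ is locally a section of some~$\Omega_l$.
If these forms do not all vanish identically on an open set~$U$,
then $\Delta$ is irreducible and divides~$\tilde\Delta$ on a nonempty open subset of~$U$.
\end{lemma}

\begin{proof}
Shrinking~$U$, we may assume that $\Delta$ is irreducible on~$U$
and that there is a least~$k$ for which each $\tdv\tilde w^\beta$ is a section of $\Omega_{k-\tilde r_\beta}$ over~$U$.
The elements $\varepsilon^\beta:=[\tdv\tilde w^\beta]_{k-\tilde r_\beta}$ are not all zero on a nonempty open subset.
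Applying $[\,\cdot\,]_k$ to the identities $\tdv\tilde F^\alpha=0$ and using Lemma~\ref{lem:Module}(ii),
we obtain $\sum_\beta\tilde S_{\alpha\beta}\varepsilon^\beta=0$.
Hence $\tilde\Delta\varepsilon^\beta=0$ for all~$\beta$, and Lemma~\ref{lem:Module}(iii) applies.
\end{proof}

\section{Solutions with common characteristic curves}\label{sec:Common}

We call a function~$f$ on~$\mathcal B$ a \emph{parameter} if $f_x=f_y=0$.
On each integral manifold, a parameter is locally a function of~$t$.
Given parameters $T$, $X^0$, $Y^0$ and~$K$ with $KT_t\ne0$, put
\begin{gather}\label{eq:TransN}
\begin{split}
&\tilde t=T,\quad \tilde x=\lambda x+X^0,\quad \tilde y=\mu y+Y^0,\qquad
\lambda:=(K^nT_t)^{\frac1{2n+1}},\quad \mu:=(K^mT_t)^{\frac1{2m+1}},\\
&\tilde p=\frac{Kp}{\lambda\mu},\quad
\tilde a^0=\frac{\lambda a^0-\lambda_tx-X^0_t}{T_t},\quad
\tilde b^0=\frac{\mu b^0-\mu_ty-Y^0_t}{T_t},\\
&\tilde a^i=\frac{\lambda^{2i+1}}{K^iT_t}a^i,\quad i=1,\dots,n,\qquad
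\tilde b^j=\frac{\mu^{2j+1}}{K^jT_t}b^j,\quad j=1,\dots,m.
\end{split}
\end{gather}
The chain rule gives
\begin{gather}\label{eq:Chain}
D_{\tilde x}=\lambda^{-1}D_x,\quad D_{\tilde y}=\mu^{-1}D_y,\quad
T_t(D_{\tilde t}-\tilde a^0D_{\tilde x}-\tilde b^0D_{\tilde y})=D_t-a^0D_x-b^0D_y.
\end{gather}
Since $T_t(\tilde a^0_{\tilde x}+\tilde b^0_{\tilde y})=a^0_x+b^0_y-(\lambda\mu)_t/(\lambda\mu)$, it follows that
\begin{gather}\label{eq:Kt}
\lambda\mu T_t\big(\tilde p_{\tilde t}-(\tilde a^0\tilde p)_{\tilde x}-(\tilde b^0\tilde p)_{\tilde y}\big)
=K\big(p_t-(a^0p)_x-(b^0p)_y\big)+K_tp.
\end{gather}
Each term of the $i$th equation for~$a$ in~\eqref{eq:N} is multiplied by $\lambda^{2i-1}/(\mu K^{i-1}T_t)$,
and the equations for~$b$ behave symmetrically.
Thus, \eqref{eq:TransN} preserves~$\mathcal N_{nm}$ if $K_t=0$.

Let $n=m=1$ and $K_t=0$. Then $\lambda_t/\lambda=\mu_t/\mu=T_{tt}/(3T_t)$.
Under the identification~\eqref{eq:Proj} for both solutions, the second line of~\eqref{eq:TransN} becomes
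\[
\tilde u_{xy}=Ku_{xy},\quad
\tilde u_{xx}=K\bigg(u_{xx}-\frac{T_{tt}}{3T_t}x-\frac{X^0_t}\lambda\bigg),\quad
\tilde u_{yy}=K\bigg(u_{yy}-\frac{T_{tt}}{3T_t}y-\frac{Y^0_t}\mu\bigg).
\]
If $f_{xx}=f_{xy}=f_{yy}=0$, then $f_x$, $f_y$ and $f-xf_x-yf_y$ are parameters.
Hence these three equations are equivalent to
\begin{gather}\label{eq:TransU}
\tilde u=K\bigg(u-\frac{T_{tt}}{18T_t}(x^3+y^3)-\frac{X^0_t}{2\lambda}x^2-\frac{Y^0_t}{2\mu}y^2\bigg)+W^1x+W^2y+W^0
\end{gather}
with parameters $W^0$, $W^1$ and~$W^2$, and this transformation preserves~$\mathcal E$.
Finally, let
\begin{gather}\label{eq:TransV}
\tilde v=Av+B,\qquad A^2=K,
\end{gather}
where $A$ is a constant and $B$ is a parameter.
By~\eqref{eq:Chain} and the equalities $\lambda^3=\mu^3=A^2T_t$, the first equation of~$\mathcal L$ is preserved,
and the second one is preserved if and only if $B_t=0$.

When the parameters are functions of~$t$ and $K$ and~$B$ are constants, these formulas define point symmetries.
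For $n=m=1$ and $K=C^3$, they are the point symmetries listed in~\cite{BPV}.

\begin{definition}
Solutions $\Phi$ and~$\tilde\Phi$ of two Nizhnik models are \emph{point-related} if,
possibly after applying~$\mathscr J$ to~$\tilde\Phi$,
we have $(\tilde n,\tilde m)=(n,m)$ and~\eqref{eq:TransN} holds for some parameters with $K_t=0$.
\end{definition}

As we have just seen, \eqref{eq:TransU} then holds as well if both models involve~$u$.

\begin{theorem}\label{thm:Common}
Let $\Phi$ and~$\tilde\Phi$ be solutions of Nizhnik models on a connected diffiety,
and let $\dd p\ne0$ wherever $p=0$.
If $\Delta$ and~$\tilde\Delta$ are proportional at each point, then $\Phi$ and~$\tilde\Phi$ are point-related.
\end{theorem}

\begin{proof}
Write $(T,X,Y):=(\tilde t,\tilde x,\tilde y)$. By the chain rule,
\[
\tau=T_t\tilde\tau+X_t\tilde\xi+Y_t\tilde\eta,\quad
\xi=T_x\tilde\tau+X_x\tilde\xi+Y_x\tilde\eta,\quad
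\eta=T_y\tilde\tau+X_y\tilde\xi+Y_y\tilde\eta,
\]
and this linear change is nondegenerate.
Lemma~\ref{lem:Delta} shows that $p$ and~$\tilde p$ have the same zeros.
As $\dd p\ne0$ at these zeros, the set $\{p\ne0\}$ is dense,
and the ratio $\tilde p/p$ extends smoothly to~$\mathcal B$ by Hadamard's lemma.

Where $p\ne0$, the unique singular points $\xi=\eta=0$ and $\tilde\xi=\tilde\eta=0$ of the two curves coincide.
Hence $T_x=T_y=0$ there, and by continuity everywhere. In particular, $T_t\ne0$.
Comparing the coefficients of~$\tilde\tau$ in $\Delta$ and~$\tilde\Delta$,
we see that $\xi^m\eta^n$ is proportional to $\tilde\xi^{\tilde m}\tilde\eta^{\tilde n}$.
So at each point either $X_y=Y_x=0$ and $(\tilde n,\tilde m)=(n,m)$,
or $X_x=Y_y=0$ and $(\tilde n,\tilde m)=(m,n)$.
These cases define disjoint closed sets, and therefore one of them holds on the whole of~$\mathcal B$.
Applying~$\mathscr J$ if necessary, we assume that it is the first one.

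Put $\lambda:=X_x$, $\mu:=Y_y$ and $K:=\lambda\mu\tilde p/p$.
Then $\lambda\mu\ne0$, $\xi=\lambda\tilde\xi$ and $\eta=\mu\tilde\eta$,
and the bracket in~\eqref{eq:Delta} equals $T_t$ times its counterpart with tildes.
We compare the coefficients of the monomials in $(\tilde\xi,\tilde\eta)$ and cancel powers of~$p$, which is allowed by density.
This gives
\begin{gather*}
T_t\tilde a^0=\lambda a^0-X_t,\qquad K^iT_t\tilde a^i=\lambda^{2i+1}a^i,\quad i=1,\dots,n,\\
T_t\tilde b^0=\mu b^0-Y_t,\qquad K^jT_t\tilde b^j=\mu^{2j+1}b^j,\quad j=1,\dots,m.
\end{gather*}
The equations with $i=n$ and $j=m$ read $K^nT_t=\lambda^{2n+1}$ and $K^mT_t=\mu^{2m+1}$, so $K\ne0$.
Since $\lambda_y=X_{xy}=0$ and $T_{ty}=0$, the first of them implies $K_y=0$.
In the same way, the second implies $K_x=0$.
Thus $K$, $\lambda$ and~$\mu$ are parameters, and so are $X^0:=X-\lambda x$ and $Y^0:=Y-\mu y$.
We have obtained~\eqref{eq:TransN}.
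Now \eqref{eq:Kt} reduces to $K_tp=0$, whence $K_t=0$.
\end{proof}

The assumption on $\dd p$ holds for every generic solution, because the leading part of $\dv p$ never vanishes.
Indeed, $[\dv p]_{-1}=e_p$ for~$\mathcal N_{nm}$ and $[\dv p]_{-1}=\xi\eta e_u$ for~$\mathcal E$.
For~$\mathcal L$ we have $[\dv p]_0=\xi\eta e_u$,
which is not a combination of the rows of~\eqref{eq:SL} since $(v_x,v_y)\ne(0,0)$.

\section{B\"acklund transformations}\label{sec:BT}

\begin{theorem}\label{thm:BT}
(i) Two generic solutions of Nizhnik models on a connected diffiety
form a B\"acklund transformation if and only if they are point-related.

(ii) If generic solutions $\Phi_1,\dots,\Phi_s$ of Nizhnik models are linked,
then near each point of a dense open set two of them are point-related.
\end{theorem}

\begin{proof}
For a generic solution, the open set $\{p\ne0\}$ is dense, and $\Delta$ is irreducible on it by Lemma~\ref{lem:Delta}.
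Hence item~(ii) follows from Theorems~\ref{thm:Invariance} and~\ref{thm:Common}.
For $s=2$, Theorem~\ref{thm:Invariance} shows that $\Delta$ and~$\tilde\Delta$ are proportional on a dense set,
and thus everywhere.
Theorem~\ref{thm:Common} then gives the necessity in item~(i).

Conversely, let \eqref{eq:TransN} hold, and put $\gamma:=K/(\lambda\mu)$.
Then $D_{\tilde x}^i\tilde p=\gamma\lambda^{-i}D_x^ip$ for $i=0,\dots,5$.
The differentials of these six functions lie in $\tilde\Lambda_5$ and in $\Lambda_5+\langle\dd\gamma,\dd\lambda\rangle$.
They are independent where $\tilde p\ne0$,
because by Lemma~\ref{lem:Module} the forms $D_{\tilde x}^i\tdv\tilde p$ have nonzero leading parts of distinct degrees there.
Therefore, $\rho_5=\dim(\Lambda_5\cap\tilde\Lambda_5)\geqslant4$ on a dense set.
This condition is closed, so it holds everywhere.
\end{proof}

Restriction to integral manifolds yields the following statement on ordinary solutions.

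\begin{corollary}
Any two solutions of~$\mathcal E$ that are related by an auto-B\"acklund transformation
are locally related by a point symmetry of~$\mathcal E$, which may depend on the pair of solutions.
The same holds for each system~$\mathcal N_{nm}$.
\end{corollary}

\begin{corollary}
The systems $\mathcal N_{nm}$ and $\mathcal N_{\tilde n\tilde m}$ are related by a B\"acklund transformation
if and only if $(\tilde n,\tilde m)$ equals $(n,m)$ or $(m,n)$.
No Nizhnik model is related by a B\"acklund transformation to a scalar second-order equation with nondegenerate symbol,
such as the dispersionless Kadomtsev--Petviashvili equation.
\end{corollary}

\begin{proof}
The first claim is contained in Theorem~\ref{thm:BT}.
The second one follows from Theorem~\ref{thm:Invariance},
since a nondegenerate ternary quadratic form is irreducible and the polynomial~\eqref{eq:Delta} has degree at least three.
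\end{proof}

\section{Differential substitutions}\label{sec:Subst}

Let $\mathcal B$ be a connected open subset of~$\mathcal S_\infty$,
and let $\Phi$ be the generic solution formed by the coordinates.
A \emph{differential substitution} from $\mathcal S$ to~$\tilde{\mathcal S}$
is any solution~$\tilde\Phi$ of~$\tilde{\mathcal S}$ on~$\mathcal B$.
In other words, $\tilde t$, $\tilde x$, $\tilde y$ and~$\tilde w$ are differential functions of~$w$ of arbitrary order,
the total Jacobian of $(\tilde t,\tilde x,\tilde y)$ does not vanish,
and $\tilde{\mathcal S}$ holds by virtue of~$\mathcal S$.
We call the substitution \emph{constant} if $\tdv\tilde w^\beta\equiv0$ for all~$\beta$.
In this case, $\tilde w$ is locally a fixed function of $(\tilde t,\tilde x,\tilde y)$,
so all solutions are mapped to a single one.

\begin{theorem}\label{thm:Subst}
Every nonconstant differential substitution between Nizhnik models is locally a composition of
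natural projections~\eqref{eq:Proj}, the permutation~$\mathscr J$
and a point symmetry of the form \eqref{eq:TransN}, \eqref{eq:TransU}, \eqref{eq:TransV}, where some factors may be absent.
Here $T$, $X^0$, $Y^0$, $W^0$, $W^1$ and~$W^2$ are functions of~$t$, and $K$, $A$ and~$B$ are constants, with $KT_t\ne0$.
\end{theorem}

\begin{proof}
We first describe the parameters on open subsets of~$\mathcal S_\infty$.
Each contact form there is locally a section of some~$\Omega_k$.
If $f$ is a parameter, then $D_x\dv f=0$.
Since $\Delta$ does not divide~$\xi$, Lemma~\ref{lem:Module} implies that $\dv f=0$ where $p\ne0$, and hence everywhere.
So $\dd f=f_t\dd t$, and $f$ is locally a function of~$t$. If also $f_t=0$, then $f$ is locally constant.

Let $U\ne\varnothing$ be the open set where the forms $\tdv\tilde w^\beta$ do not all vanish.
By Lemma~\ref{lem:Divisibility}, $\Delta$ is irreducible and divides~$\tilde\Delta$ on a dense subset of~$U$.
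By Lemma~\ref{lem:Delta}, $\tilde\Delta$ is either irreducible or a product of linear factors, while $\deg\Delta\geqslant3$.
Hence $\Delta$ and~$\tilde\Delta$ are proportional on the closure~$\overline U$,
and Theorem~\ref{thm:Common} applies to each connected component of~$U$.

We claim that $\overline U=\mathcal B$.
On a component of~$U$, the parameter~$K$ is a nonzero constant,
and $\tilde t$, $\tilde x$ and~$\tilde y$ are locally functions of $(t,x,y)$, which implies $\tdv=\dv$.
Whether or not $\mathscr J$ is involved, we obtain from~\eqref{eq:TransN} that
\[
(\tilde x_x\tilde y_y+\tilde x_y\tilde y_x)\,\tdv\tilde p=K\,\dv p.
\]
On $\mathcal B\setminus\overline U$, the same equality holds with $K=0$.
As $\dv p$ never vanishes, $K$ extends to a smooth function on~$\mathcal B$.
Its differential vanishes on the dense set $U\cup(\mathcal B\setminus\overline U)$,
so $K$ is a nonzero constant, and the claim follows.
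Thus Theorem~\ref{thm:Common} applies to the whole of~$\mathcal B$.
Up to~$\mathscr J$, the substitution satisfies~\eqref{eq:TransN} with constant~$K$ and with functions of~$t$ as the other parameters.
This completes the proof if $\tilde{\mathcal S}$ is one of the systems~\eqref{eq:N}.

Let $\tilde{\mathcal S}\in\{\mathcal E,\mathcal L\}$. Then $n=m=1$ and $\tilde u_{xy}=Kp$.
Suppose that $\mathcal S=\mathcal N_{11}$.
The form $D_xD_y\dv\tilde u=K\dv p$ is a nowhere vanishing section of~$\Omega_{-1}$.
In particular, $\dv\tilde u\not\equiv0$.
Since $\Omega_{-2}=\{0\}$, we have $[\dv\tilde u]_k\ne0$ for some $k\geqslant-1$ on an open set where $p\ne0$.
Lemma~\ref{lem:Module} gives $[D_xD_y\dv\tilde u]_{k+2}\ne0$, which is a contradiction.
Therefore, $\mathcal S\in\{\mathcal E,\mathcal L\}$, and $\tilde u$ is given by~\eqref{eq:TransU}.
This settles the case $\tilde{\mathcal S}=\mathcal E$.

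It remains to find $V:=\tilde v$ when $\tilde{\mathcal S}=\mathcal L$.
The first equation of~$\mathcal L$ with tildes reads $V_xV_y=-Kp$. Applying~$\dv$, we get
\begin{gather}\label{eq:dV}
(V_yD_x+V_xD_y)\dv V=-K\dv p.
\end{gather}
We work on the dense set $\{p\ne0\}$.
There, both coefficients of $\ell:=V_y\xi+V_x\eta$ are nonzero, so $\ell$ does not divide~$\xi\eta$.
By Lemma~\ref{lem:Module}(iii), multiplication by~$\ell$ is injective on~$M$.

If $\mathcal S=\mathcal E$, then $\dv p\in\Omega_{-1}$.
Equation~\eqref{eq:dV} forces $\dv V\in\Omega_{-2}$ and $\ell[\dv V]_{-2}=-K\xi\eta e_u$.
This is impossible, because $M$ has no relations in degree~$-1$.

If $\mathcal S=\mathcal L$, then $-\dv p=(v_yD_x+v_xD_y)\dv v\in\Omega_0$, and \eqref{eq:dV} forces $\dv V\in\Omega_{-1}$.
At each point we can write $[\dv V]_{-1}=ge_u+Ae_v$, where $g$ is a linear form in~$\zeta$ and $A\in\mathbb R$.
Then \eqref{eq:dV} implies
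\[
\ell ge_u+\big(A\ell-K(v_y\xi+v_x\eta)\big)e_v=c_1S_1+c_2S_2
\]
with real $c_1$ and~$c_2$, where $S_1$ and~$S_2$ are the rows of~\eqref{eq:SL}.
The coefficient of $\tau e_v$ gives $c_2=0$.
The $e_u$-component becomes $\ell g=c_1\xi\eta$, so $c_1=0$.
The $e_v$-component now gives $AV_x=Kv_x$ and $AV_y=Kv_y$.
Together with $V_xV_y=Kv_xv_y\ne0$, this yields
\[
A^2=K,\qquad V_x=Av_x,\qquad V_y=Av_y.
\]
The function $A=(V_xv_x+V_yv_y)/(v_x^2+v_y^2)$ extends smoothly to~$\mathcal B$.
Its square is constant, so $A$ is constant and $B:=V-Av$ is a parameter.
As noted after~\eqref{eq:TransV}, the second equation of~$\mathcal L$ then implies $B_t=0$. Thus $B$ is constant.
\end{proof}

\begin{corollary}\label{cor:Self}
Every nonconstant differential substitution of a Nizhnik model into itself is a point symmetry.
In particular, it is locally invertible.
The point-symmetry pseudogroup of~$\mathcal N_{nm}$ is generated by the transformations~\eqref{eq:TransN}
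with constant~$K$ and, if $n=m$, by~$\mathscr J$.
\end{corollary}

Corollary~\ref{cor:Self} covers contact symmetries, internal symmetries
and invertible Lie--B\"acklund transformations of all orders.

\section{Discussion}\label{sec:Discussion}

We close with several remarks on the assumptions and the reach of the theorems.

\begin{remark}
The bound $3(s-1)$ in Definition~\ref{def:Linked} is sharp for Theorem~\ref{thm:BT}.
On the fiber product of $s$ copies of~$\mathcal E_\infty$ over $\mathbb R^3_{t,x,y}$,
the $s$ solutions are generic and $\rho_k=3(s-1)$ for all~$k$.
No two of them are point-related, since for common independent variables this would imply $\tilde u_{xy}=u_{xy}$.
Genericity cannot be omitted either.
For example, the map $u\mapsto u_x$ preserves the nongeneric family of solutions $u=f(t,x)+g(t,y)$.
\end{remark}

\begin{remark}
Theorem~\ref{thm:BT} imposes no condition on the component~$v$, and none can be imposed.
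Two unrelated solutions $v$ and~$\tilde v$ of~\eqref{eq:L} with the same~$u$
define an auto-B\"acklund transformation of~$\mathcal L$.
The theorem says that, up to point symmetries of~$\mathcal E$,
every auto-B\"acklund transformation of~$\mathcal L$ only replaces~$v$ and keeps~$u$.
\end{remark}

\begin{remark}
Theorem~\ref{thm:BT}(ii) rules out nonlinear superposition formulas.
Suppose that a generic solution is expressed through the jets of several other generic solutions
and finitely many pseudopotentials.
The count in Remark~\ref{rem:Coverings} shows that all these solutions are linked.
Hence, locally on a dense open set, either two of the given solutions are point-related,
or the new solution is point-related to one of them.
\end{remark}

\begin{remark}
It was shown in~\cite{BPV} that stabilizing the Lie invariance algebra of~$\mathcal E$
characterizes the point and contact symmetries of~$\mathcal E$.
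This criterion fails for differential substitutions.
The function $I=u_{xy}^{\,3}/(u_{xxy}u_{xyy})$ is invariant under~$\mathscr J$
and is multiplied by~$K$ under \eqref{eq:TransN} and~\eqref{eq:TransU}.
So the third-order map $u\mapsto u+I$ commutes with the whole pseudogroup~$G$.
By Theorem~\ref{thm:Subst}, it does not preserve~$\mathcal E$.
\end{remark}

\begin{remark}
The Novikov--Veselov form of~\eqref{eq:E} has real~$u$ and complex conjugate $x$ and~$y$.
Its characteristic cubic is irreducible for $u_{xy}\ne0$, but the tangents at its singular point are not real,
whereas they are real for~$\mathcal E$.
By Theorem~\ref{thm:Invariance}, no real B\"acklund transformation relates these two real forms of the same complex equation.
\end{remark}

The results concern finite transformations.
We make no claims on generalized symmetries, which need not generate transformations of finite order.
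Two other groups of models from~\cite{VBP} also lie outside the method.
The characteristic polynomial of the dispersive Nizhnik equation is reducible, so Theorem~\ref{thm:Invariance} does not apply to it.
For the asymmetric dispersionless equation $u_{ty}=(u_xu_y)_x$ that theorem does apply,
but the characteristic curve is a smooth conic.
Classifying the B\"acklund transformations of this equation thus leads to the question
of which of its generic solutions carry equivalent conformal structures.

\end{document}
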